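# A short proof of the Maz'ya–Movchan formula for Green's function in a domain with many small holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya and Movchan approximated the Dirichlet Green function of a three-dimensional domain with many holes of size $\varepsilon$ and spacing $d$. Their error is uniformly $O(\varepsilon d^{-2})$, provided that the cloud of holes has diameter at most one and $\varepsilon<cd^2$. We give a short proof from textbook potential theory. After completing a square, the interaction of the holes enters the error only through one positive definite form, evaluated on a small residual. A separate section shows that the same formula, with the same error, holds whenever $\varepsilon\le d/4$, for any number of holes.

## 1. Results

Let $\Omega\subset\mathbb R^3$ be any domain, bounded or not. Let $O_1,\dots,O_N$ be points and $F_1,\dots,F_N$ compact sets of positive capacity such that

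$$
F_j\subset \overline B(O_j,\varepsilon),\qquad B(O_j,2d)\subset\Omega,\qquad |O_i-O_j|\ge 2d\ \ (i\ne j),\qquad \varepsilon\le d/4. \tag{1}
$$

No regularity of $\Omega$ or $F_j$ is assumed. Put $\Omega_N=\Omega\setminus\bigcup_jF_j$ and $\Gamma(x,y)=1/(4\pi|x-y|)$.

Let $G$, $G_N$ and $g_j$ be the Dirichlet Green functions of $-\Delta$ in $\Omega$, $\Omega_N$ and $\mathbb R^3\setminus F_j$. Write $H=\Gamma-G$ and $h_j=\Gamma-g_j$ for the regular parts. Let $P_j$ be the capacitary potential of $F_j$, with capacity normalized so that a ball of radius $r$ has capacity $r$. Set

$$
c_j=4\pi\operatorname{cap}F_j,\qquad \eta_j=H(O_j,O_j),\qquad T_j=P_j-c_jH(\cdot,O_j).
$$

Let $D=\operatorname{diag}(c_j)$. Let $S$ be the matrix with entries $G(O_i,O_j)$ off the diagonal and $0$ on it, and put $\mathcal C=(I+SD)^{-1}S$. Define the remainder $R$ by

$$
\begin{aligned}
G_N(x,y)={}&G(x,y)-\sum_j\Big\{h_j(x,y)-P_j(y)H(x,O_j)-P_j(x)H(O_j,y)\\
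&\qquad\qquad+c_jH(x,O_j)H(O_j,y)+\eta_jT_j(x)T_j(y)\Big\}\\
&+\sum_{i,j}\mathcal C_{ij}T_i(x)T_j(y)+R(x,y).
\end{aligned}\tag{2}
$$

**Theorem 1.** *Assume (1) and $N\varepsilon^3\le d^3$. Then $I+SD$ is invertible, $R$ is harmonic in each variable, and*

$$
|R(x,y)|\le C\varepsilon d^{-2}\qquad\text{for all }x,y\in\Omega_N,
$$

*where $C$ is an absolute constant.*

**Theorem 2.** *The conclusions of Theorem 1 hold under (1) alone.*

### Previous results

Formula (2) and the bound $O(\varepsilon d^{-2})$ are the main result of Maz'ya and Movchan [1, Theorem 4]. There $O_j\in F_j$, $\varepsilon$ is the largest diameter of a hole, and $2d$ is the least distance between centres. They assume that $\varepsilon<cd^2$ with $c$ small. They also assume that the holes lie in an open set $\omega\subset\Omega$ of diameter $1$, whose boundary is at distance at least $2d$ from the holes and from $\partial\Omega$.

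**Theorem 1 contains that result, even with $c=1$.** Indeed, $B(O_j,2d)\subset\omega$ gives $d\le1/4$. The disjoint balls $B(O_j,d)$ lie in a ball of radius $1$, so $Nd^3\le1$. Thus $\varepsilon\le d^2$ implies both $\varepsilon\le d/4$ and $N\varepsilon^3\le d^3$.

The case of one hole was treated in [2], and the monograph [3] gives an account of the theory. The method has since been applied to elasticity [4] and to scattering [5]. The simplest proof of the many-hole formula known to me is the one in [1]. It uses:

- an energy estimate for $I+SD$ (Lemma 1 there);
- an $\ell^\infty$ estimate for $(I+SD)^{-1}$, obtained by testing with high powers of a potential and letting the exponent tend to infinity (Lemma 2);
- the operator bound $\|\mathcal C\|\le Cd^{-3}$ (Lemma 3);
- an expansion of $h_j$ imported from [2];
- separate expansions of double sums for the different positions of $x$ and $y$ on the boundary.

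### What is new

The main contribution is the proof of Theorem 1 in Section 3. It needs no $\ell^\infty$ estimate, no bound on $\mathcal C$ and no expansion of double sums. These are replaced by the exact identities (8) and (17), which treat all boundary positions together. No result of [1–5] is assumed.

Theorem 2 removes both the condition $\varepsilon<cd^2$ and the bound on the size of the cloud. To my knowledge it is new. It is proved in Section 4, which is not needed for the theorem of [1]. Section 5 shows that the order $\varepsilon d^{-2}$ is sharp.

Two ideas are kept from [1]. One is to apply the maximum principle in each variable. The other is to obtain positivity by smearing point charges, which goes back to Onsager [6]. Estimate (10) is a variant of [2, Lemma 2]. The last term in (8) has the shape familiar from point-interaction approximations, as in [7].

## 2. Notation and classical facts

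Put

$$
\delta=\varepsilon/d^2,\qquad p_j(x)=\min\{1,\ \varepsilon/|x-O_j|\}.
$$

All constants in $\lesssim$ and $O(\cdot)$ are absolute. The index $j$ always runs over $1,\dots,N$. We use the following standard facts [8, 9].

**Green functions.** The Green function $G_U$ of an open set $U\subset\mathbb R^3$ is a symmetric, positive semidefinite kernel with $0\le G_U\le\Gamma$. Its regular part is harmonic in each variable and is at most $1/(4\pi\operatorname{dist}(y,\partial U))$.

**Capacitary potentials.** We have $P_j/c_j=\int\Gamma(\cdot,z)\,d\mu_j(z)$ for a probability measure $\mu_j$ on $F_j$. Comparison with a ball gives $c_j\le4\pi\varepsilon$ and $P_j\le p_j$. Hence both $P_j$ and $c_jH(\cdot,O_j)$ lie between $0$ and $p_j$, and

$$
|T_j|\le p_j,\qquad 0\le H(\cdot,O_j)\le 1/d. \tag{3}
$$

**Boundary values.** The Green functions and the $P_j$ attain their boundary values $0$ and $1$ as limits, outside a polar set that does not depend on the pole. We discard this set. A remaining point of $\partial\Omega_N$ has *type $k$* if it lies in $F_k$, and *type $0$* if it lies on $\partial\Omega$. Values at such points mean limits from $\Omega_N$. If $x$ has type $k$ and $j\ne k$, then $|x-O_j|>d$, so $p_j(x)\le\varepsilon/d$.

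**Maximum principle.** Let $u$ be bounded and harmonic in an open set $U$, and tend to $0$ at infinity if $U$ is unbounded. If $K\ge0$ and $\limsup u\le K$ at every boundary point outside a polar set, then $u\le K$ in $U$.

**Harnack's inequality.** If $u\ge0$ is harmonic in $B(O_k,d)$ and $x\in F_k$, then

$$
|u(x)-u(O_k)|\lesssim(\varepsilon/d)\min\{u(x),u(O_k)\}. \tag{4}
$$

In particular, by (3),

$$
H(x,y)=H(O_k,y)+O(\delta)\qquad(x\in F_k,\ y\in\Omega). \tag{5}
$$

## 3. Proof of Theorem 1

We work with the symmetric matrix $M$, the vector $t=(t_j)$ and the symmetric kernels $r_j$ given by

$$
M=D^{-1}+S,\qquad t_j=\frac{T_j}{c_j},\qquad r_j(x,y)=h_j(x,y)-\frac{P_j(x)P_j(y)}{c_j}.
$$

### Step 1. The matrix $M$ is positive definite

Write $\langle\mu,\nu\rangle=\iint G\,d\mu\,d\nu$. Let $\sigma_z$ be the uniform probability measure on the sphere of radius $d/2$ about $z$. If $\overline B(z,d/2)\subset\Omega$, Newton's theorem and the mean value property give

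$$
\int G(w,v)\,d\sigma_z(v)=\min\Big\{\Gamma(w,z),\frac1{2\pi d}\Big\}-H(w,z). \tag{6}
$$

Hence $\langle\sigma_{O_i},\sigma_{O_j}\rangle=S_{ij}$ for $i\ne j$, and $\langle\sigma_{O_j},\sigma_{O_j}\rangle\le1/(2\pi d)\le1/(8\pi\varepsilon)$. Since $1/c_j\ge1/(4\pi\varepsilon)$, every $\xi\in\mathbb R^N$ satisfies

$$
\xi\cdot M\xi\ \ge\ \Big\langle\sum_j\xi_j\sigma_{O_j},\sum_j\xi_j\sigma_{O_j}\Big\rangle+\frac{|\xi|^2}{8\pi\varepsilon}\ \ge\ \frac{|\xi|^2}{8\pi\varepsilon}. \tag{7}
$$

So $I+SD=MD$ is invertible, and $0<M^{-1}\le8\pi\varepsilon I$.

### Step 2. Completing the square

The expression in braces in (2) equals $r_j(x,y)+(c_j^{-1}+\eta_j)T_j(x)T_j(y)$. Also

$$
\mathcal C=D^{-1}M^{-1}(M-D^{-1})=D^{-1}-D^{-1}M^{-1}D^{-1}.
$$

The terms $c_j^{-1}T_j(x)T_j(y)$ cancel, and (2) becomes

$$
R(x,y)=(G_N-G)(x,y)+\sum_j\big[r_j(x,y)+\eta_jT_j(x)T_j(y)\big]+t(x)\cdot M^{-1}t(y). \tag{8}
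$$

Here $G_N-G$ is a difference of regular parts. So when one variable is fixed in $\Omega_N$, each term is a bounded harmonic function of the other and vanishes at infinity.

### Step 3. Estimates for a single index

Let $|x-O_j|\ge d$. On $\overline B(O_j,\varepsilon)$ the function $\Gamma(x,\cdot)$ has oscillation $O(\varepsilon|x-O_j|^{-2})$, and $P_j(x)/c_j$ is an average of its values there. Thus

$$
\Big|\Gamma(x,z)-\frac{P_j(x)}{c_j}\Big|\lesssim\frac{\varepsilon}{|x-O_j|^2}\le\frac{p_j(x)}d\qquad\big(z\in\overline B(O_j,\varepsilon)\big). \tag{9}
$$

For $z\in\partial F_j$, the difference on the left is the boundary value of $r_j(x,\cdot)$. Comparison with $P_j$, by the maximum principle, gives

$$
|r_j(x,y)|\lesssim\frac{\varepsilon\,p_j(y)}{|x-O_j|^2}\le\frac{p_j(x)p_j(y)}d\qquad(y\notin F_j). \tag{10}
$$

The key observation is that on $F_k$ the vector $t$ is close to the $k$-th column of $M$. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb R^N$, and put $e_0=0$. For $x$ of type $k$, define the *residual* $a(x)$ by

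$$
t(x)=Me_k+a(x). \tag{11}
$$

Its components are $a_k(x)=-H(x,O_k)$, if $k\ge1$, and

$$
a_j(x)=\Big[\frac{P_j(x)}{c_j}-\Gamma(x,O_j)\Big]+\big[G(x,O_j)-G(O_k,O_j)\big]\qquad(j\ne k). \tag{12}
$$

The second bracket is absent if $k=0$. Apply (3) to $a_k$, (9) to the first bracket, and (4) with $G\le\Gamma$ to the second. This gives

$$
|a_j(x)|\lesssim p_j(x)/d\qquad\text{for all }j. \tag{13}
$$

### Step 4. Summation

Call $j$ *far* from a point $z$ if $|z-O_j|\ge d$. At most one index is not far from $z$. If the $n$-th nearest far centre is at distance $s$ from $z$, then $B(z,2s)$ contains $n$ disjoint balls of radius $d$. Hence $s\ge n^{1/3}d/2$, and for $\alpha>0$

$$
\sum_{j\text{ far from }z}p_j(z)^\alpha\le\Big(\frac{2\varepsilon}d\Big)^\alpha\sum_{n=1}^Nn^{-\alpha/3}. \tag{14}
$$

For $\alpha=2$ the right side is $\lesssim(\varepsilon/d)^2N^{1/3}\le\varepsilon/d$. This is the only use of the hypothesis $N\varepsilon^3\le d^3$.

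Let $x$ have type $k$, and let $y\in\mathbb R^3$. Then

$$
\sum_{j\ne k}p_j(x)p_j(y)\lesssim\varepsilon/d. \tag{15}
$$

Indeed, an index not far from $y$ contributes at most $\varepsilon/d$, and Cauchy–Schwarz and (14) bound the rest.

By (3), (10) and (15),

$$
\sum_{j\ne k}\big(|r_j(x,y)|+\eta_j|T_j(x)T_j(y)|\big)\lesssim\delta\qquad(y\in\Omega_N). \tag{A}
$$

By (13) and (15) with $y=x$, we have $|a(x)|^2\lesssim d^{-2}$. So Step 1 gives

$$
a(x)\cdot M^{-1}a(x)\lesssim\delta. \tag{B}
$$

### Step 5. The maximum principle, twice

Fix $x$ of type $k$, and let $y\in\Omega_N$. If $k\ge1$, then $G_N(x,y)=0$, $h_k(x,y)=\Gamma(x,y)$ and $P_k(x)=1$. Therefore

$$
(G_N-G+r_k)(x,y)=H(x,y)-H(O_k,y)-t_k(y).
$$

If $k=0$, then $(G_N-G)(x,y)=0$. In either case, inserting (11) into (8) gives

$$
R(x,y)=\big[H(x,y)-H(O_k,y)\big]+\sum_{j\ne k}\big[r_j(x,y)+\eta_jT_j(x)T_j(y)\big]+\Phi(y), \tag{16}
$$

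where

$$
\Phi(y)=\eta_kT_k(x)T_k(y)+a(x)\cdot M^{-1}t(y).
$$

For $k=0$ the first bracket is absent, and we set $\eta_0=T_0=a_0=0$. By (5) and (A), $R(x,y)=\Phi(y)+O(\delta)$.

The function $\Phi$ is bounded and harmonic in $\Omega_N$ and vanishes at infinity. At a point $y$ of type $m$, (11) gives

$$
\Phi(y)=\big[\eta_kT_k(x)T_k(y)+a_m(x)\big]+a(x)\cdot M^{-1}a(y). \tag{17}
$$

The last term is $O(\delta)$, by (B) and Cauchy–Schwarz for $M^{-1}$. The bracket is also $O(\delta)$:

- If $m=k\ge1$, then $T_k(x)$ and $T_k(y)$ equal $1+O(\varepsilon/d)$ by (3), and $a_k(x)=-\eta_k+O(\delta)$ by (5). The two copies of $\eta_k$ cancel.
- Otherwise each of its two terms is either zero or, by (3) and (13), of order $d^{-1}\cdot\varepsilon/d=\delta$ at most.

The maximum principle in $y$ gives $|\Phi|\lesssim\delta$ in $\Omega_N$. Hence $|R(x,y)|\lesssim\delta$ for all $y\in\Omega_N$ and all $x$ of any type. The maximum principle in $x$ completes the proof. $\square$

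## 4. Proof of Theorem 2

It suffices to prove (A) and (B) under (1) alone. We use (14) with $\alpha=4$, for which the series converges:

$$
\sum_{j\text{ far from }z}p_j(z)^4\lesssim(\varepsilon/d)^4. \tag{18}
$$

Throughout this section $x$ has type $k$.

### The terms $r_j$ in (A)

For $j\ne k$ we improve (10) to

$$
|r_j(x,y)|\lesssim\varepsilon^{-1}p_j(x)^2p_j(y)^2. \tag{19}
$$

If $|y-O_j|\le\varepsilon$, this is (10). Otherwise write $y=O_j+\varepsilon\zeta/|\zeta|^2$ with $0<|\zeta|<1$, so that $p_j(y)=|\zeta|$.

The Kelvin transform $v(\zeta)=|\zeta|^{-1}r_j(x,y)$ is harmonic. By (10), $|v|\lesssim K:=\varepsilon^{-1}p_j(x)^2$. By (10) with $x$ and $y$ interchanged, $v(\zeta)\to0$ as $\zeta\to0$. So $v$ extends harmonically to the unit ball with $v(0)=0$. The interior gradient estimate then gives $|v(\zeta)|\lesssim K|\zeta|$, which is (19).

Sum (19) as in the proof of (15), now using (18):

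$$
\sum_{j\ne k}|r_j(x,y)|\lesssim\varepsilon^{-1}\big[(\varepsilon/d)^2+(\varepsilon/d)^4\big]\lesssim\delta.
$$

### The terms $\eta_jT_jT_j$ in (A)

**Lemma.** *For every domain $\Omega\subset\mathbb R^3$ and every $z\in\Omega$,*

$$
\int_\Omega H(w,w)\,G(z,w)^2\,dw\le32\pi.
$$

*Proof.* Let $\gamma_s$ be the heat kernel of $\mathbb R^3$, and $q_s$ the Dirichlet heat kernel of $\Omega$, extended by zero. Let $\tau$ be the exit time from $\Omega$ of Brownian motion with generator $\Delta$. We use the standard relations [10]

$$
0\le q_s\le\gamma_s\le s^{-3/2},\qquad \int q_s(w,v)\,dv=\mathbb P_w(\tau>s),
$$

$$
G=\int_0^\infty q_s\,ds,\qquad H=\int_0^\infty(\gamma_s-q_s)\,ds.
$$

The last relation holds on the diagonal too, by Hunt's first-exit formula. The semigroup property gives

$$
(\gamma_{2s}-q_{2s})(w,w)=\int\big(\gamma_s(w,v)^2-q_s(w,v)^2\big)\,dv\le2s^{-3/2}\,\mathbb P_w(\tau\le s).
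$$

Integrating in $s$ yields $H(w,w)\le8\,\mathbb E_w\tau^{-1/2}$, where $\infty^{-1/2}=0$. Next,

$$
G(z,w)^2=2\int_0^\infty q_s(z,w)\int_s^\infty q_{s'}(z,w)\,ds'\,ds\le4\int_0^\infty s^{-1/2}q_s(z,w)\,ds.
$$

By the Markov property,

$$
\int q_s(z,w)\,\mathbb E_w\tau^{-1/2}\,dw=\mathbb E_z\big[(\tau-s)^{-1/2};\ s<\tau<\infty\big].
$$

By Tonelli's theorem, the integral in the lemma is therefore at most

$$
32\,\mathbb E_z\Big[\int_0^\tau\frac{ds}{\sqrt{s(\tau-s)}};\ \tau<\infty\Big]\le32\pi.\qquad\square
$$

Let $j$ be far from $z\in\Omega$. Harnack's inequality gives $\eta_jG(z,O_j)^2\lesssim H(w,w)G(z,w)^2$ for $w\in B(O_j,d/2)$. These balls are disjoint, so the lemma yields

$$
\sum_{j\text{ far from }z}\eta_jG(z,O_j)^2\lesssim d^{-3}.
$$

This also holds at points $z$ of type $0$, where $G(z,O_j)=0$.

For far $j$, (9) gives $|T_j(z)|\lesssim\varepsilon G(z,O_j)+p_j(z)^2$. With (3) and (18), we obtain

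$$
\sum_{j\text{ far from }z}\eta_jT_j(z)^2\lesssim\varepsilon^2d^{-3}+\varepsilon^4d^{-5}\lesssim\delta.
$$

In the sum $\sum_{j\ne k}\eta_j|T_j(x)T_j(y)|$, an index not far from $y$ contributes at most $\delta$, by (3). The rest is $O(\delta)$ by Cauchy–Schwarz. This proves (A).

### Proof of (B)

Put $\nu=\sigma_x-\sigma_{O_k}$ if $k\ge1$, and $\nu=0$ if $k=0$. The minimum in (6) is Lipschitz in $z$ with constant $1/(\pi d^2)$. Together with (5), this shows that the Green potential of $\nu$ is $O(\delta)$ throughout $\Omega$. Hence $\langle\nu,\nu\rangle$ and all the numbers $\langle\nu,\sigma_{O_j}\rangle$ are $O(\delta)$.

For $j\ne k$, the mean value property shows that $\langle\nu,\sigma_{O_j}\rangle$ is exactly the second bracket in (12). Define $b_j=a_j(x)-\langle\nu,\sigma_{O_j}\rangle$. Then (9) gives $|b_j|\lesssim\varepsilon^{-1}p_j(x)^2$ for $j\ne k$, while $|b_k|\lesssim1/d$ if $k\ge1$. By (18), $|b|\lesssim1/d$.

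Let $\xi=M^{-1}a(x)$ and $Q=\xi\cdot M\xi=a(x)\cdot M^{-1}a(x)$. By Cauchy–Schwarz and (7),

$$
Q=a(x)\cdot\xi=\Big\langle\nu,\sum_j\xi_j\sigma_{O_j}\Big\rangle+b\cdot\xi\ \lesssim\ \sqrt{\delta Q}+d^{-1}\sqrt{\varepsilon Q}=2\sqrt{\delta Q}.
$$

Thus $Q\lesssim\delta$, which is (B). Step 5 now applies unchanged. $\square$

## 5. Two remarks

**The order of the error is sharp.** Take $\Omega=\mathbb R^3$ and two balls of radius $\varepsilon$ whose centres are $2d$ apart. Then $H=0$ and $t_j=\Gamma(\cdot,O_j)$, so $|a|\lesssim\delta$. For $x\in\partial F_1$ and $y\in\partial F_2$, (16) and (17) give

$$
R(x,y)=\Gamma(x,y)-\Gamma(O_1,O_2)+O(\varepsilon\delta^2).
$$

At the closest pair of points this equals $\frac{\delta}{8\pi}\big(1+O(\varepsilon/d)\big)$.

**The diagonal of $\mathcal C$ is needed.** Formula (2) includes the terms $i=j$, as does Theorem 4 of [1]. The special case $\Omega=\mathbb R^3$ displayed in the introduction of the arXiv version of [1] omits them, but they must be kept.

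Indeed, $\mathcal C=S-SM^{-1}S$, so every $\mathcal C_{jj}\le0$. For balls with fixed centres and radius $\varepsilon\to0$, we have $\mathcal C_{kk}\sim-4\pi\varepsilon\sum_jS_{kj}^2$. If the centres form a cubic lattice filling a region of unit size, this is of order $\varepsilon d^{-3}$. The sum $\sum_j\mathcal C_{jj}P_j(x)P_j(y)$ is then not $O(\varepsilon d^{-2})$ for $x,y\in\partial F_k$.
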